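\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount

\newcommand{\HH}{\mathbb{H}}
\newcommand{\oH}{\overline{\mathbb{H}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\oB}{\overline{B}}
\newcommand{\uB}{\underline{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
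\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Variation of LQG distance profiles without confluence]{The variation of distance profiles in Liouville quantum gravity: a short proof without confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a $\gamma$-Liouville quantum gravity surface with boundary, the distances from an interior point to the points of the boundary form a rough process called the distance profile. Bhatia showed that its $d_\gamma/2$-variation is a constant multiple of the boundary length measure, and more generally that its renormalized power variations yield the $\gamma'$-boundary measures for all $\gamma'\in(0,2)$. We give a short proof of the full result. It uses no confluence of geodesics, no subsequential limits and no axiomatic characterization of Gaussian multiplicative chaos. A deterministic lemma on crossing paths shows that an increment of the profile is nearly a local function of the field, and a martingale estimate gives a law of large numbers for such functions.
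\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For $\gamma\in(0,2)$, $\gamma$-Liouville quantum gravity ($\gamma$-LQG) is the random geometry obtained by exponentiating a Gaussian free field (GFF). It carries area and boundary length measures \cite{DS11}, as well as a metric \cite{DDDF20,GM21} whose Hausdorff dimension is denoted by $d_\gamma$. The value $\gamma=\sqrt{8/3}$, for which $d_\gamma=4$, corresponds to Brownian geometry. In the Brownian disk, the distances from a marked point to the boundary trace out a Brownian bridge \cite{BM17}, so that boundary length can be read off as a quadratic variation. Bhatia \cite{Bha23} extended this to every $\gamma$, with the exponent $2$ replaced by $d_\gamma/2$. The purpose of this paper is to give a simpler proof of his theorem.

\subsection{The metric and the boundary measures}
Let $h$ be a free boundary GFF on the upper half plane $\HH$. For $x\in\RR$, write $h_r(x)$ for its average on the semicircle of radius $r$ around $x$, and normalize $h$ so that $h_1(0)=0$. For $\gamma'\in(0,2)$, the $\gamma'$-LQG boundary measure is the a.s.\ limit
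\begin{equation}\label{eq:nu}
\nu_h^{\gamma'}=\lim_{r\to0}r^{\gamma'^2/4}e^{\gamma'h_r(x)/2}\,dx
\end{equation}
along powers of $2$. We write $D_h$ for the $\gamma$-LQG metric of $h$, which extends continuously to $\oH$ by a result of Hughes and Miller \cite{HM22}. The \emph{distance profile} from a point $z\in\HH$ is the function $x\mapsto D_h(z,x)$ on $\RR$.

\subsection{The main result}
Let $\Pi_n=2^{-n}\ZZ$, write $u^+=u+2^{-n}$ for $u\in\Pi_n$, and set $\psi_\gamma(s)=s-s(s-1)\gamma^2/4$. The following is \cite[Theorem 1]{Bha23}.

\begin{theorem}\label{thm:main}
Let $\gamma,\gamma'\in(0,2)$. There is a constant $\kappa=\kappa_{\gamma,\gamma'}\in(0,\infty)$ such that, for every fixed $z\in\HH$ and $K>0$, the measures
\begin{equation}\label{eq:mu}
\mu_n=2^{-n(1-\psi_\gamma(\gamma'/\gamma))}\sum_{u\in\Pi_n\cap[-K,K]}|D_h(z,u)-D_h(z,u^+)|^{\gamma'd_\gamma/(2\gamma)}\,\delta_u
\end{equation}
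converge weakly in probability to $\kappa\,\nu_h^{\gamma'}|_{[-K,K]}$ as $n\to\infty$.
\end{theorem}

Since $\psi_\gamma(1)=1$ and $\nu_h^\gamma$ a.s.\ gives no mass to a fixed point, the case $\gamma'=\gamma$ has the following consequence.

\begin{corollary}
For every $z\in\HH$ and every bounded interval $I\subseteq\RR$, in probability,
\[
\sum_{u\in\Pi_n\cap I}|D_h(z,u)-D_h(z,u^+)|^{d_\gamma/2}\to\kappa_{\gamma,\gamma}\,\nu^\gamma_h(I).
\]
\end{corollary}

The proof also identifies the constant. With $|v|_+=\max(|v|,1)$, let
\begin{equation}\label{eq:hstar}
h^*=h-\gamma'\log|\cdot|_+ .
\end{equation}
We shall show that the Busemann limit $\fB$ below exists a.s., and that
\begin{equation}\label{eq:kappa}
\kappa=\EE|\fB|^{\gamma'd_\gamma/(2\gamma)},\qquad \fB=\lim_{|y|\to\infty}\big(D_{h^*}(y,0)-D_{h^*}(y,1)\big).
\end{equation}
This differs from the formula given after the theorem in \cite{Bha23}, which has $h$ in place of $h^*$; see Remark \ref{rem:kappa}.

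The only earlier proof of Theorem \ref{thm:main} that we know of is the original one. It rests on strong confluence of geodesics at boundary points, for which \cite{Bha23} outlines an adaptation of the papers \cite{GM20,GPS22} to the half plane. It then bounds higher moments of $\mu_n$ by induction, extracts subsequential limits, and shows that these have no atoms, have the right mean, obey Weyl scaling and are determined by $h$. Finally, it appeals to Shamov's characterization of Gaussian multiplicative chaos \cite{Sha16}. None of these steps is needed here. About the metric, we use only its defining axioms, its continuity up to the boundary, and one moment bound in the bulk. These inputs are stated in Propositions \ref{prop:axioms} and \ref{prop:bulk}.

Several of the ideas we use come from earlier work. From \cite{Bha23} we keep the insight that increments of the profile are nearly local, are described by a Busemann function, and are dominated by internal distances. The exchange of crossing paths is the trick of Alm and Wierman \cite{AW99}, which Auffinger, Damron and Hanson \cite{ADH15} used to obtain Busemann limits along a boundary in first passage percolation. Steering LQG geodesics by adding bump functions to the field is a technique of Gwynne and Miller \cite{GM20,GM21}. What allows us to avoid confluence is that we exchange paths belonging to \emph{two different} perturbations of the field.

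In the law of large numbers, the change of measure is the usual one from multiplicative chaos \cite{DS11,Ber17}. The martingale decomposition is of the kind used for mixingales \cite{McL75,And88}, and the use of a moment slightly above $1$ is familiar from branching random walks \cite{Big92}. Results in a similar spirit recover the LQG area measure from Minkowski content \cite{GS22} and from eigenvalue asymptotics \cite{BW23}. For power variations of critical chaos, see \cite{Won26}.

\paragraph{\textbf{Notational comments}}
For $x\in\RR$, let $\DD_r(x)=\{v\in\oH:|v-x|<r\}$ and $\TT_r(x)=\{v\in\oH:|v-x|=r\}$. We omit $x$ when it is $0$, and we let $\A_{r,s}=\{v\in\oH:r<|v|<s\}$. Open sets, closures and supports are understood relative to $\oH$. The parameters $\gamma,\gamma'$ are fixed, and we set
\[
\xi=\frac{\gamma}{d_\gamma},\qquad Q=\frac\gamma2+\frac2\gamma>2,\qquad a=\frac{\gamma'}2\in(0,1),\qquad p=\frac{a}{\xi}=\frac{\gamma'd_\gamma}{2\gamma}.
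\]
In this notation, $\psi_\gamma(\gamma'/\gamma)=aQ-a^2$.

\section{Outline of the argument}\label{sec:outline}

Let $\eps=2^{-n}$. After rescaling $[u,u^+]$ to $[0,1]$, the mass $\mu_n(\{u\})$ becomes a product of two factors. One is $\eps^{1+a^2}e^{ah_\eps(u)}$, the usual approximation to $\nu_h^{\gamma'}([u,u^+])$. The other is the $p$th power of a unit increment of a distance profile, measured from a far away point. Weighting by the first factor makes the rescaled field look like $h^*$. We must show that the second factor can be replaced by its mean under this weighting.

\subsubsection*{\textbf{Section \ref{sec:local}: Locality of the increments}}
For any field, the increment $D(y,0)-D(y,1)$ with $|y|\ge r$ lies in an interval $[\uB_r,\oB_r]$ determined by the field in $\DD_{2r}$. These intervals are nested, and we show that for $h^*$ they shrink to a point. Adding a bump function in a distant annulus hardly moves their endpoints. But one bump function sends all short paths out through the left side of the annulus, and another sends them out through the right side. By planarity, the interval for the first lies entirely below the interval for the second. Both facts can hold only if the limiting interval is a point.

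\subsubsection*{\textbf{Section \ref{sec:kappa}: The constant}}
A chain of dyadic scales gives the moment bound needed for dominated convergence, and one more bump function shows that $\kappa>0$.

\subsubsection*{\textbf{Section \ref{sec:lln}: A law of large numbers}}
We show that any integrable local function of the rescaled field can be replaced by its mean. After centering, the sum is a bounded number of martingales plus an error. The martingales are small because $\gamma'<2$, and the error is small because the GFF has a trivial tail at infinity.

\subsubsection*{\textbf{Section \ref{sec:end}: Completion of the proof}}
We squeeze $\mu_n$ between two sums to which the law of large numbers applies.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Gaussian free field}
We refer to \cite{BP} for the standard facts in this subsection and the next. The field $h$ is the centered Gaussian distribution with covariance
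\[
G(v,w)=-\log|v-w|-\log|v-\overline w|+2\log|v|_++2\log|w|_+ .
\]
For $x\in\RR$ and $r>0$, the rescaled field
\[
h^{x,r}=h(x+r\,\cdot)-h_r(x)
\]
has the same law as $h$. Let $c_{x,r}$ be the average of $2\log|\cdot|_+$ on $\TT_r(x)$, which vanishes if $|x|+r\le1$. Averaging $G$ gives
\begin{equation}\label{eq:cov}
\begin{aligned}
\Cov(h(v),h_r(x))&=2\log|v|_+-2\log\max(|v-x|,r)+c_{x,r},\\
\Var h_r(x)&=2\log(1/r)+2c_{x,r}.
\end{aligned}
\end{equation}

By the Cameron--Martin theorem, if $X$ is centered and jointly Gaussian with $h$, then weighting by $e^{X-\Var(X)/2}$ shifts $h$ by the function $\Cov(h(\cdot),X)$. Suppose that $\phi$ is smooth and compactly supported in $\oH$ and vanishes on $\TT_1$. Taking $X=(h,\phi)_\nabla$ and using the Cauchy--Schwarz inequality, we obtain for every measurable set $E$ that
\begin{equation}\label{eq:CM}
\PP(h+\phi\in E)\le e^{\|\phi\|_\nabla^2/2}\,\PP(h\in E)^{1/2},\qquad \|\phi\|_\nabla^2=\frac1{2\pi}\int_\HH|\nabla\phi|^2 .
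\end{equation}
The same holds with $h^*$ in place of $h$, since $h^*-h$ is deterministic. Note that $\|\phi(\cdot/R)\|_\nabla=\|\phi\|_\nabla$.

\begin{lemma}\label{lem:tail}
Let $\cT_R$ be the $\sigma$-algebra generated by the restriction of $h$ to $\HH\setminus\overline{\DD}_R$, viewed modulo an additive constant. Then $\EE[X\mid\cT_R]\to\EE X$ in $L^1$ as $R\to\infty$, for every integrable $X$.
\end{lemma}
\begin{proof}
Smooth functions with compact support in $\oH$ are dense among the functions of finite Dirichlet energy modulo constants. Take an orthonormal basis $(e_j)$ consisting of such functions. Modulo constants, $h=\sum_j\alpha_je_j$ with $\alpha_j$ independent standard Gaussians. For each $k$, we have $\cT_R\subseteq\sigma(\alpha_j:j>k)$ once $R$ is large. Thus $\bigcap_R\cT_R$ is trivial by Kolmogorov's zero-one law, and backward martingale convergence gives the claim.
\end{proof}

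\subsection{The boundary measure}
Since $\gamma'<2$, the masses of bounded intervals in \eqref{eq:nu} also converge in $L^1$. By \eqref{eq:cov}, it follows that
\begin{equation}\label{eq:mean}
\EE\,\nu_h^{\gamma'}(dx)=dx\quad\text{on }(-1,1).
\end{equation}
For fixed $x\in\RR$ and $r\in2^\ZZ$, a change of variables in \eqref{eq:nu} shows that a.s.
\begin{equation}\label{eq:nuscale}
\nu_h^{\gamma'}(x+r\,\cdot)=r^{1+a^2}e^{ah_r(x)}\,\nu^{\gamma'}_{h^{x,r}}(\cdot).
\end{equation}

\subsection{The $\gamma$-LQG metric}
We first fix conventions at the boundary. Let $\sM$ be the set of metrics on $\oH$ which induce the Euclidean topology and restrict to a length metric on $\HH$. By a \emph{path} we mean a continuous curve in $\oH$ which lies on $\RR$ at only finitely many times. If $d\in\sM$, then $d(v,w)$ is the infimum of the $d$-lengths of paths from $v$ to $w$, even when $v$ or $w$ is real. Indeed, a real point can be reached by joining up a sequence in $\HH$ which converges to it rapidly.

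For a connected open set $U\subseteq\oH$, let $d(v,w;U)$ be the same infimum taken over paths in $U$. It agrees with $d$ in a neighborhood of each point of $U$, so it is finite and continuous on $U\times U$. A visit to $\RR$ can be bypassed at arbitrarily small cost, so $d(\cdot,\cdot;U)$ is the continuous extension of the internal metric of $U\cap\HH$.

For a continuous function $\phi$ on $\oH$, let $e^{\phi}\cdot d$ be the metric obtained by weighting $d$-length along paths by $e^\phi$. It is locally bi-Lipschitz equivalent to $d$, and it belongs to $\sM$.

The next statement collects the axioms of the LQG metric \cite[Theorem 1.2 and Remark 1.5]{GM21}, \cite{GM21b} and its extension to the boundary \cite[Proposition 1.7]{HM22}. By the preceding remarks, items (2)--(4) pass from $\HH$ to $\oH$ by continuity.

\begin{proposition}\label{prop:axioms}
The $\gamma$-LQG metric is a measurable function of the field, with the following properties.
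\begin{enumerate}
\item Almost surely, $D_h\in\sM$.
\item \textbf{Locality}: For each deterministic connected open set $U$, the metric $D_h(\cdot,\cdot;U)$ is a.s.\ determined by the restriction of $h$ to $U\cap\HH$.
\item \textbf{Weyl scaling}: Almost surely, $D_{h+\phi}=e^{\xi\phi}\cdot D_h$ for all continuous $\phi\colon\oH\to\RR$.
\item \textbf{Coordinate change}: For fixed $x\in\RR$ and $r>0$, a.s.\ for all $v,w\in\oH$,
\begin{equation}\label{eq:Dscale}
D_h(x+rv,x+rw)=r^{\xi Q}e^{\xi h_r(x)}D_{h^{x,r}}(v,w).
\end{equation}
\end{enumerate}
\end{proposition}

The only quantitative estimate that we import is the following.

\begin{proposition}[{\cite[Theorem 1.8]{DFGPS20}}]\label{prop:bulk}
Let $h^\CC$ be a whole plane GFF with average zero on the unit circle. Let $V\subseteq\CC$ be open, and let $S\subseteq V$ be compact and connected with more than one point. Then $\sup_{v,w\in S}D_{h^\CC}(v,w;V)$ has a finite $q$th moment for all $0<q<4d_\gamma/\gamma^2$.
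\end{proposition}

Consequently, if $V$ is a bounded connected open set with $\overline V\subseteq\HH$, and $v,w\in V$, then
\begin{equation}\label{eq:bulk}
\EE[D_h(v,w;V)^q]<\infty\qquad\text{for }0<q<4d_\gamma/\gamma^2 .
\end{equation}
Indeed, on $\HH$, each of $h$ and $h^\CC$ is a zero boundary GFF plus a centered Gaussian harmonic function. Couple the two fields so that their zero boundary parts agree. Then $D_h(v,w;V)\le e^{\xi M}D_{h^\CC}(v,w;V)$ with $M=\sup_V|h-h^\CC|$. The variable $M$ has Gaussian tails by the Borell--TIS inequality, so \eqref{eq:bulk} follows from H\"older's inequality.

\section{Increments of the distance profile are asymptotically local}\label{sec:local}

For $d\in\sM$ and $x,x'\in(-r,r)$, define
\[
\oB_r(d;x,x')=\max_{y\in\TT_r}\big(d(y,x;\DD_{2r})-d(y,x';\DD_{2r})\big),
\]
and define $\uB_r(d;x,x')$ in the same way with a minimum. For a field $g$ and $r\ge2$, we abbreviate $\oB_r(g)=\oB_r(D_g;0,1)$ and $\uB_r(g)=\uB_r(D_g;0,1)$. This section is devoted to the following result.

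\begin{proposition}\label{prop:busemann}
Almost surely, $\oB_r(h^*)$ and $\uB_r(h^*)$ converge to the same finite limit as $r\to\infty$. In particular, the limit $\fB$ in \eqref{eq:kappa} exists and equals this common value.
\end{proposition}

We need two deterministic lemmas. The first says that $\uB_r$ and $\oB_r$ bound the increment seen from any distant point.

\begin{lemma}\label{lem:sandwich}
Let $d\in\sM$ and $x,x'\in(-r,r)$. For every connected open set $U\supseteq\DD_{2r}$ and every $z\in U\setminus\DD_r$,
\[
\uB_r(d;x,x')\le d(z,x;U)-d(z,x';U)\le\oB_r(d;x,x').
\]
In particular, the intervals $[\uB_r(d;x,x'),\oB_r(d;x,x')]$ decrease as $r$ increases.
\end{lemma}
\begin{proof}
Take a path in $U$ from $x'$ to $z$, and let $y$ be its first point on $\TT_r$. Its length is at least
\[
d(x',y;\DD_{2r})+d(y,z;U)\ge d(x,y;\DD_{2r})-\oB_r+d(y,z;U)\ge d(x,z;U)-\oB_r .
\]
This gives the upper bound, and exchanging $x$ and $x'$ gives the lower bound. For the last claim, take $U=\DD_{2s}$ and $z\in\TT_s$ with $s>r$.
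\end{proof}

For the second lemma, fix a countable family $\Phi$ of smooth nonpositive functions with compact support in $\A_{1,4}$, closed under addition, with the following property. Whenever $S\subseteq V\subseteq\A_{1,4}$ with $S$ compact and $V$ open, and $t\in\NN$, some member of $\Phi$ equals $-t$ on $S$ and has its support in $V$. Such a family is obtained from cutoff functions for finite unions of rational disks.

\begin{lemma}\label{lem:switch}
For every $d\in\sM$, there exist $\phi^-,\phi^+\in\Phi$ such that
\[
\oB_3(e^{\xi\phi^-}\cdot d';x,x')\le\uB_3(e^{\xi\phi^+}\cdot d';x,x')
\]
for all $-1<x<x'<1$ and all $d'\in\sM$ which give the same length as $d$ to every path in $\A_{1,4}$.
\end{lemma}
\begin{proof}
We begin with an observation. Let $V$ be connected and open with $\overline V\subseteq\A_{1,4}$, and let $\eta>0$. Then there is a $\chi\in\Phi$, supported in $V$, such that any two points of $\overline V$ are joined by a path in $\A_{1,4}$ of $(e^{\xi\chi}\cdot d)$-length less than $\eta$. To see this, pick a finite subset of $V$ from which every point of $\overline V$ has $d(\cdot,\cdot;\A_{1,4})$-distance less than $\eta/3$. Join its points pairwise by paths of finite length in $V$, and take $\chi=-t$ on these paths with $t$ large. We say that $\chi$ \emph{shrinks $V$ to size $\eta$}.

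\emph{Step 1: Choice of $\phi^\pm$.} Define
\[
V^\pm=\A_{5/2,3}\cup\{v\in\A_{2,3}:\pm\operatorname{Re}v>1\},\qquad
S^\pm=\{v\in\overline{\A}_{2,9/4}:\pm\operatorname{Re}v\ge0\}.
\]
Thus $V^-$ is an arch along $\TT_3$ together with a leg that reaches $\TT_2$ on the left, and $V^+$ is its mirror image. The compact sets $S^+$ and $\overline{V^-}$ are disjoint, and so are $S^-$ and $\overline{V^+}$. Hence
\[
c=\min\big\{d(S^+,\overline{V^-}),\,d(S^-,\overline{V^+})\big\}>0.
\]
Let $\chi^\pm$ shrink $V^\pm$ to size $c/3$. Both functions have compact support in $\A_{2,3}$, so they vanish on $\overline\DD_\rho$ for some $\rho\in(2,9/4)$. Set $\eta=\min\{c/3,\,d(\TT_2,\TT_\rho)\}$, let $\chi^0$ shrink $\A_{3/2,2}$ to size $\eta$, and define
\[
\phi^\pm=\chi^0+\chi^\pm .
\]
Given $d'$ as in the statement, write $d^\pm=(e^{\xi\phi^\pm}\cdot d')(\cdot,\cdot;\DD_6)$. Since all three functions are nonpositive, $\TT_2$ has $d^\pm$-diameter at most $\eta$, and $\TT_3\cup\{\pm2\}$ has $d^\pm$-diameter at most $c/3$.

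\emph{Step 2: Short paths for $d^-$ leave $\DD_\rho$ on the left.} Let $0<\delta<\eta$. Let $P$ be a path in $\DD_6$ from a point of $\DD_1$ to a point of $\TT_3$ which is \emph{$\delta$-optimal} for $d^-$, meaning that its length exceeds the distance between its endpoints by at most $\delta$. Every subpath of $P$ is then $\delta$-optimal as well. Let $\sigma<\tau$ be the times at which $P$ first hits $\TT_2$ and $\TT_\rho$. We claim that $\operatorname{Re}P(\tau)<0$.

Comparing with a route through the point $-2$, we see that the part of $P$ after time $\sigma$ has $d^-$-length at most $\eta+c/3+\delta<c$. Also, $P$ does not return to $\TT_2$ after time $\tau$. If it did, a subpath with both endpoints on $\TT_2$ would twice cross $\A_{2,\rho}$, where $\phi^-=0$, and its length would be at least $2\eta>\eta+\delta$.

It follows that, from time $\tau$ until it first hits $\overline{V^-}$, the path $P$ stays in $\A_{2,3}\setminus V^-$. There $\phi^-=0$, so $d^-$-length equals $d$-length. Hence $d(P(\tau),\overline{V^-})<c$. This forces $P(\tau)\notin S^+$, which proves the claim. Symmetrically, a $\delta$-optimal path for $d^+$ first hits $\TT_\rho$ at a point with positive real part.

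\emph{Step 3: Exchanging the paths.} Let $y,y'\in\TT_3$. Take a path $P^-$ from $x'$ to $y$ which is $\delta$-optimal for $d^-$, and a path $P^+$ from $x$ to $y'$ which is $\delta$-optimal for $d^+$. Stop both when they first hit $\TT_\rho$. Now $P^-$ starts to the right of $P^+$, and by Step 2 it stops to the left of $P^+$. The endpoints of the two stopped paths therefore alternate along the boundary of the half disk $\overline\DD_\rho$, and so the stopped paths meet.

Exchange the initial segments of $P^-$ and $P^+$ up to a meeting point. These segments lie in $\overline\DD_\rho$, where $\phi^-=\phi^+$, so each has the same length for $d^-$ as for $d^+$. Therefore
\[
d^-(y,x)+d^+(y',x')\le d^-(y,x')+d^+(y',x)+2\delta .
\]
Letting $\delta\to0$ gives $d^-(y,x)-d^-(y,x')\le d^+(y',x)-d^+(y',x')$. It remains to maximize over $y$ and minimize over $y'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:busemann}]
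By Lemma \ref{lem:sandwich}, $\uB_r(h^*)$ and $\oB_r(h^*)$ have finite limits $\uB_\infty\le\oB_\infty$, and it suffices to show that $\oB_\infty\le\uB_\infty$ a.s. For $\phi\in\Phi$ and integers $R\ge4$, write $\phi_R=\phi(\cdot/R)$.

We first show that for each fixed $\phi\in\Phi$, as $R\to\infty$,
\begin{equation}\label{eq:stable}
\oB_{3R}(h^*+\phi_R)\to\oB_\infty\quad\text{and}\quad\uB_{3R}(h^*+\phi_R)\to\uB_\infty\quad\text{in probability.}
\end{equation}
The difference $\oB_{R/2}-\oB_{3R}$, evaluated at $h^*$, tends to $0$ a.s. Since $\|\phi_R\|_\nabla$ does not depend on $R$, \eqref{eq:CM} shows that the same difference evaluated at $h^*+\phi_R$ tends to $0$ in probability. But $\phi_R$ vanishes on $\DD_R$, so $\oB_{R/2}(h^*+\phi_R)=\oB_{R/2}(h^*)$, which tends to $\oB_\infty$. This proves the first limit, and the second is proved in the same way.

Next, let $\Phi_m$ consist of the first $m$ elements of $\Phi$, and let $g_R=h-\gamma'\log\max(|\cdot|,1/R)$. Let $E_m$ be the event that
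\begin{equation}\label{eq:unit}
\min_{\phi\in\Phi_m}\oB_3(D_{g_R+\phi};0,1/R)\le\max_{\phi\in\Phi_m}\uB_3(D_{g_R+\phi};0,1/R)
\end{equation}
for all integers $R\ge4$. Each $g_R$ agrees with $h^*$ on $\A_{1,4}$. So Lemma \ref{lem:switch}, applied with $d=D_{h^*}$ and $d'=D_{g_R}$, shows that a.s.\ $E_m$ occurs for all large $m$. Hence $\PP(E_m)\to1$.

Up to an additive constant, $h^*(R\,\cdot)$ equals $h^{0,R}-\gamma'\log\max(|\cdot|,1/R)$, which has the law of $g_R$. By \eqref{eq:Dscale} and Weyl scaling, the metrics $D_{h^*+\phi_R}(R\,\cdot,R\,\cdot)$ for $\phi\in\Phi$, once divided by a common positive random factor, have the same joint law as the metrics $D_{g_R+\phi}$. Thus \eqref{eq:unit} yields, for every $R\ge4$,
\[
\PP\Big(\min_{\phi\in\Phi_m}\oB_{3R}(h^*+\phi_R)\le\max_{\phi\in\Phi_m}\uB_{3R}(h^*+\phi_R)\Big)\ge\PP(E_m).
\]
Since $\Phi_m$ is finite, we may let $R\to\infty$ using \eqref{eq:stable}, which gives $\PP(\oB_\infty\le\uB_\infty)\ge\PP(E_m)$. Now let $m\to\infty$.
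\end{proof}

\section{The constant $\kappa$ is finite and positive}\label{sec:kappa}

For $r\ge2$, let $\underline F_r(g)$ and $\overline F_r(g)$ be the minimum and the maximum of $|t|^p$ over $t\in[\uB_r(g),\oB_r(g)]$. These are the local quantities between which we shall squeeze the terms of \eqref{eq:mu}.

\begin{proposition}\label{prop:kappa}
The constant $\kappa=\EE|\fB|^p$ lies in $(0,\infty)$. Moreover, $\EE\underline F_r(h^*)$ and $\EE\overline F_r(h^*)$ are finite, and both tend to $\kappa$ as $r\to\infty$.
\end{proposition}

The required domination comes from the next lemma. Similar chains of scales appear in \cite{DFGPS20,HM22}.

\begin{lemma}\label{lem:moment}
We have $\EE[D_h(0,1;\DD_4)^p]<\infty$.
\end{lemma}
\begin{proof}
Let $V$ be the rectangle $(-1,2)\times(1/4,2)$. For $x\in\{0,1\}$ and $k\ge0$, set
\[
X_{x,k}=D_h(x+2^{-k}i,\,x+2^{-k-1}i;\,x+2^{-k}V).
\]
All the sets $x+2^{-k}V$ lie in $\DD_4$. By the triangle inequality and continuity,
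\begin{equation}\label{eq:chain}
D_h(0,1;\DD_4)\le D_h(i,1+i;V)+\sum_{k\ge0}(X_{0,k}+X_{1,k}).
\end{equation}
Since $\gamma\gamma'<4$, we have $2p<4d_\gamma/\gamma^2$, so \eqref{eq:bulk} applies with $q=2p$. This handles the first term. By \eqref{eq:Dscale}, the Cauchy--Schwarz inequality and \eqref{eq:cov},
\[
\EE X_{x,k}^p\le2^{-kaQ}\,\EE\big[e^{2ah_{2^{-k}}(x)}\big]^{1/2}\,\EE\big[D_h(i,i/2;V)^{2p}\big]^{1/2}\le C\,2^{-ka(Q-2a)} .
\]
This decays geometrically because $Q>2>2a$. We conclude from \eqref{eq:chain} by Minkowski's inequality if $p\ge1$, and by subadditivity of $t\mapsto t^p$ if $p<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
By the triangle inequality, and since $h^*-h\le0$, we have for all $r\ge2$ that
\[
0\le\underline F_r(h^*)\le\overline F_r(h^*)\le D_{h^*}(0,1;\DD_{2r})^p\le D_h(0,1;\DD_4)^p .
\]
Both $\underline F_r(h^*)$ and $\overline F_r(h^*)$ tend to $|\fB|^p$ a.s.\ by Proposition \ref{prop:busemann}. Lemma \ref{lem:moment} and dominated convergence now give every claim except that $\kappa>0$.

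For this, take a smooth $\phi\ge0$ which is supported in $\DD_{1/2}$ and equals $1$ on $\overline\DD_{1/4}$, and let $g=h^*+t\phi$ with $t>0$. A path from a point $y\notin\DD_1$ to $0$ first hits $\TT_1$, and later runs from $\TT_{1/4}$ to $0$ inside $\overline\DD_{1/4}$. Rerouting it to $1$ from its first point on $\TT_1$ shows that
\[
D_g(y,0)-D_g(y,1)\ge e^{\xi t}D_{h^*}(0,\TT_{1/4})-\max_{v\in\TT_1}D_{h^*}(v,1;\A_{1/2,2}).
\]
The right side does not depend on $y$, and for a large fixed $t$ it is positive with positive probability. By \eqref{eq:CM}, the event that $\inf_{y\notin\DD_1}(D_{h^*}(y,0)-D_{h^*}(y,1))>0$ has positive probability as well. Hence $\PP(\fB>0)>0$.
\end{proof}

\section{A law of large numbers for local functionals of the field}\label{sec:lln}

The metric plays no role in this section. Fix $K\le1/2$ and a continuous function $f$ on $[-K,K]$. Write $\eps=2^{-n}$ and $\Lambda_n=\Pi_n\cap[-K,K]$, so that $\#\Lambda_n\le2/\eps$. For $u\in\Lambda_n$, set
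\[
h^u=h^{u,\eps},\qquad W_u=\eps^{1+a^2}e^{ah_\eps(u)} .
\]
A \emph{local functional} is a measurable real function $F$ of the restriction of a field to $\DD_r\cap\HH$, for some $r\ge2$ which we call its range. For such an $F$, define
\[
S_n(F)=\sum_{u\in\Lambda_n}f(u)\,W_u\,F(h^u).
\]
On $\DD_r$, the field $h^*$ agrees with the Cameron--Martin shift $h-\gamma'\log\min(|\cdot|_+,r)$ of $h$. So a local functional which is defined a.s.\ for $h$ is also defined a.s.\ for $h^*$.

\begin{proposition}\label{prop:lln}
If $F$ is a local functional with $\EE|F(h^*)|<\infty$, then as $n\to\infty$,
\[
S_n(F)\to\EE[F(h^*)]\int_{[-K,K]}f\,d\nu_h^{\gamma'}\qquad\text{in }L^1 .
\]
\end{proposition}

The field $h^*$ enters through the following change of measure.

\begin{lemma}\label{lem:tilt}
Let $F$ be a local functional of range $r$, let $r\eps<1/2$, and let $u\in\Lambda_n$. There is a deterministic continuous function $\varphi_u$ such that
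\begin{equation}\label{eq:tilt}
\EE[W_uF(h^u)H(h^u)]=\eps\,\EE[F(h^*)H(h+\varphi_u)]
\end{equation}
for all bounded measurable $H$, provided that $\EE|F(h^*)|<\infty$ or that $F,H\ge0$.
\end{lemma}
\begin{proof}
By \eqref{eq:cov}, $W_u/\eps=e^{X-\Var(X)/2}$ with $X=ah_\eps(u)$. Weighting by this variable shifts $h$ by $\gamma'\log|\cdot|_+-\gamma'\log\max(|\cdot-u|,\eps)$. It therefore shifts $h^u$, whose unweighted law is that of $h$, by
\[
\varphi_u(v)=\gamma'\log|u+\eps v|_+-\gamma'\log|v|_+ .
\]
The first term vanishes on $\DD_r$, so $F(h+\varphi_u)=F(h^*)$.
\end{proof}

We shall also use the inequality of von Bahr and Esseen \cite[Theorem 2]{vBE65}: if $Z_1,\dots,Z_k$ are martingale differences and $1\le q\le2$, then
\begin{equation}\label{eq:vBE}
\EE\Big|\sum_jZ_j\Big|^q\le2\sum_j\EE|Z_j|^q .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lln}]
We may assume that $|f|\le1$.

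\emph{Step 1: Reduction to bounded centered functionals.} Consider first the local functional $N(g)=\nu_g^{\gamma'}([0,1])$. By \eqref{eq:nuscale}, $W_uN(h^u)=\nu_h^{\gamma'}([u,u^+])$. Taking expectations and using \eqref{eq:mean} and \eqref{eq:tilt} gives $\EE N(h^*)=1$. Moreover, $S_n(N)$ is the $\nu_h^{\gamma'}$-integral of $\sum_uf(u)\mathbf 1_{[u,u^+]}$, and these functions tend to $f\mathbf 1_{[-K,K]}$ in $L^1(dx)$. By \eqref{eq:mean}, the proposition holds for $N$.

Subtracting a multiple of $N$ from $F$, we may thus assume that $\EE F(h^*)=0$. Next, \eqref{eq:tilt} shows that for any local functional $F'$ and all large $n$,
\[
\EE|S_n(F)-S_n(F')|\le2\,\EE|F(h^*)-F'(h^*)| .
\]
By truncating and recentering, we may therefore also assume that $F$ is bounded. We must show that $\EE|S_n(F)|\to0$.

Let $r$ be the range of $F$. Fix an integer $R\ge r$, and take $n$ so large that $R\eps<1/2$. Put
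\[
Y_u=f(u)W_uF(h^u),\qquad\cG_u=\sigma(Y_v:v\in\Lambda_n,\ v\le u-2R\eps),\qquad Z_u=Y_u-\EE[Y_u\mid\cG_u].
\]
Then $S_n(F)=\sum_uZ_u+\sum_u\EE[Y_u\mid\cG_u]$, and we treat the two sums in turn.

\emph{Step 2: The martingale part.} Since $a<1$, we can choose $q$ with $1<q<\min(2,a^{-2})$. By \eqref{eq:cov},
\[
\EE W_u^q=\eps^{q(1+a^2)-a^2q^2}=\eps^{1+\beta},\qquad\text{where }\beta=(q-1)(1-a^2q)>0 .
\]
Hence $\EE|Z_u|^q\le C\eps^{1+\beta}$, with $C$ depending only on $\sup|F|$ and $q$. Split $\Lambda_n$ into $2R$ classes according to the residue of $u/\eps$ modulo $2R$. Along each class the $Z_u$ are martingale differences, so \eqref{eq:vBE} gives
\begin{equation}\label{eq:mart}
\EE\Big|\sum_{u\in\Lambda_n}Z_u\Big|\le2R\,(4C\eps^\beta)^{1/q}.
\end{equation}

\emph{Step 3: The conditional means.} Each $Y_v$ is determined by the restriction of $h$ to $\DD_{r\eps}(v)$. When $v\le u-2R\eps$, this half disk lies outside $\overline\DD_{R\eps}(u)$. So does the semicircle $\TT_1$, which fixes the additive constant of $h$. Hence every $\cG_u$-measurable variable is a.s.\ a function of the restriction of $h^u$ to $\HH\setminus\overline\DD_R$, viewed modulo an additive constant.

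Write the sign of $\EE[Y_u\mid\cG_u]$ as such a function $H(h^u)$, with $|H|\le1$. Since $\varphi_u$ is deterministic, $H(h+\varphi_u)$ is $\cT_R$-measurable. Therefore, by \eqref{eq:tilt},
\begin{align*}
\EE\big|\EE[Y_u\mid\cG_u]\big|=\EE[Y_uH(h^u)]&=\eps f(u)\,\EE[F(h^*)H(h+\varphi_u)]\\
&\le\eps\,\EE\big|\EE[F(h^*)\mid\cT_R]\big| .
\end{align*}
Summing over $u$ and using \eqref{eq:mart}, we obtain
\[
\limsup_{n\to\infty}\EE|S_n(F)|\le2\,\EE\big|\EE[F(h^*)\mid\cT_R]\big| .
\]
Since $\EE F(h^*)=0$, the right side tends to $0$ as $R\to\infty$ by Lemma \ref{lem:tail}.
\end{proof}

\section{The proof of Theorem \ref{thm:main} via a squeeze}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa\in(0,\infty)$ be as in Proposition \ref{prop:kappa}. We shall twice use the identity $1-\psi_\gamma(\gamma'/\gamma)+p\xi Q=1+a^2$.

We first reduce to the case $K\le1/2$. Let $L=2^k\ge2K$ with $k\in\NN$. By \eqref{eq:Dscale}, the image of $\mu_n$ under $x\mapsto x/L$ is $L^{1+a^2}e^{ah_L(0)}$ times the measure $\mu_{n+k}$ built from the field $h^{0,L}$, the point $z/L$ and the interval $[-K/L,K/L]$. By \eqref{eq:nuscale}, the image of $\nu_h^{\gamma'}$ is the same factor times $\nu^{\gamma'}_{h^{0,L}}$. Since $h^{0,L}$ has the law of $h$, we may assume that $K\le1/2$.

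Fix a continuous $f\ge0$ on $[-K,K]$, and use the notation of Section \ref{sec:lln}. With $z_u=(z-u)/\eps$, \eqref{eq:Dscale} gives
\[
\mu_n(\{u\})=W_u\,|D_{h^u}(z_u,0)-D_{h^u}(z_u,1)|^p .
\]
Fix $r\ge2$. Once $r\eps\le\operatorname{Im}z$, every $z_u$ lies outside $\DD_r$. Lemma \ref{lem:sandwich} with $U=\oH$ then yields
\[
S_n(\underline F_r)\le\int f\,d\mu_n\le S_n(\overline F_r).
\]
By locality of the metric, $\underline F_r$ and $\overline F_r$ are local functionals of range $2r$. They are integrable for $h^*$ by Proposition \ref{prop:kappa}, so Proposition \ref{prop:lln} applies to both. Using \eqref{eq:mean}, we obtain
\[
\limsup_{n\to\infty}\EE\Big|\int f\,d\mu_n-\kappa\int_{[-K,K]}f\,d\nu_h^{\gamma'}\Big|
\le\Big(|\EE\overline F_r(h^*)-\kappa|+|\EE\underline F_r(h^*)-\kappa|\Big)\int_{-K}^Kf(x)\,dx .
\]
The right side tends to $0$ as $r\to\infty$ by Proposition \ref{prop:kappa}. By linearity, $\int f\,d\mu_n$ converges in $L^1$ to $\kappa\int_{[-K,K]}f\,d\nu_h^{\gamma'}$ for every continuous $f$ on $[-K,K]$. The weak topology on finite positive measures on $[-K,K]$ is determined by countably many such functions, so $\mu_n\to\kappa\,\nu_h^{\gamma'}|_{[-K,K]}$ weakly in probability.
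\end{proof}

\begin{remark}\label{rem:kappa}
The statement of \cite[Theorem 1]{Bha23} leaves $\kappa$ unspecified, but the text following it gives formula \eqref{eq:kappa} with $h$ in place of $h^*$. The computation there treats $h_r(0)$ as independent of the whole field $h^{0,r}$. For $r<1$, it is independent of the restriction of $h^{0,r}$ to $\DD_1$. It is not independent of the whole field, because the average of $h^{0,r}$ on $\TT_{1/r}$ equals $-h_r(0)$. A Busemann function also depends on the field outside $\DD_1$, and the logarithmic term in \eqref{eq:hstar} accounts for this correlation. We do not claim that the two formulas agree. The convergence statement is the same in both papers.
\end{remark}

\end{document}
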